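\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\K}{\mathcal{K}}
\newcommand{\C}{\mathfrak{C}}
\newcommand{\nf}{\downarrow}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\LS}{LS}
\DeclareMathOperator{\EM}{EM}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ev}{ev}

\title[On the uniqueness of limit models]{On the uniqueness of limit models without amalgamation or without superstability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We address two problems on limit models in abstract elementary classes. The first is the gap in the uniqueness theorem of Shelah and Villaveces for categorical classes with no maximal models. We close it for tame classes, without assuming amalgamation.

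\begin{theorem}
Assume GCH and $\Phi_{\mu^+}(S^{\mu^+}_{\cf\mu})$. Let $\K$ have no maximal models and be categorical in $\lambda>\mu\ge\LS(\K)$. If $\K$ is $(<\mu)$-tame over limit models of size $\mu$, or if $\lambda=\mu^+$, then any two limit models over the same $M\in\K_\mu$ are isomorphic over $M$.
\end{theorem}

The key lemma derives a symmetry between finite tuples and infinite sets from the failure of the order property. The second problem is the conjecture that uniqueness of limit models in $\mu$ is equivalent to superstability in $\mu$. We refute it for every $\mu=\mu^{\aleph_0}$, by a class with a monster model.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Shelah and Villaveces \cite{SV} began the study of categoricity in abstract elementary classes (AECs) whose only structural property is that they have no maximal models. Under GCH and a weak diamond, they recover amalgamation over a dense family of models. Their main theorem \cite[Theorem 3.3.7]{SV} states that limit models are unique below the categoricity cardinal. VanDieren found that the proof is incomplete, and repaired it under additional hypotheses \cite{Va06,Va13}. The difficulty is that the union of a chain of amalgamation bases need not be an amalgamation base, so the towers used in the proof may be impossible to extend.

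With full amalgamation the problem has been solved. VanDieren and Vasey \cite{VV} showed that a failure of symmetry for splitting produces the order property, which categoricity in a high cardinal excludes. Vasey then removed the bound on the cardinal:

\begin{fact}[\cite{Vas17}]
If $\K$ has amalgamation and no maximal models and is categorical in $\lambda>\mu\ge\LS(\K)$, then limit models in $\K_\mu$ are unique.
\end{fact}

Vasey also repaired part of the argument in the original setting, and recorded that the statement of Shelah and Villaveces remains open. The later uniqueness theorems of \cite{BM,Be} assume amalgamation in $\K_\mu$. We replace amalgamation by a locality property of types (see Definition \ref{tame}, and Section \ref{uq-sec} for the proof):

\begin{theorem}\label{main}
Assume GCH and $\Phi_{\mu^+}(S^{\mu^+}_{\cf\mu})$. Let $\K$ be an AEC with no maximal models, categorical in $\lambda>\mu\ge\LS(\K)$. Assume that $\K$ is $(<\mu)$-tame over limit models, or that $\lambda=\mu^+$. If $N_1,N_2\in\K_\mu$ are limit over $M$, then $N_1\cong_M N_2$.
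\end{theorem}

The set theory enters only through Fact \ref{sv-fact}.

\begin{remark}
Theorem \ref{main} falls short of the full statement of \cite{SV}: we do not know how to remove tameness when $\lambda>\mu^+$. For $\mu$ above the threshold of the eventual categoricity theorem announced in \cite{OAI}, the case $\lambda=\mu^+$ is enough. The tame case needs no lower bound on $\mu$.
\end{remark}

We use the idea of \cite{VV} for a different symmetry. If the type of a finite tuple over an infinite set depended on which of the two comes first in an Ehrenfeucht--Mostowski (EM) model, we would obtain an order property, and hence too many types (Lemma \ref{key}). With tameness, it follows that a Morley sequence of length $\mu$ determines its type. We can then absorb a maximal independent set in one step, so that a universal extension is built in $\omega$ steps instead of $\mu$. No tower has to be extended through a limit stage.

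The extraction of patterns from EM models goes back to \cite{Sh394,Vas17}, the array of models to \cite{SV,GVV}, and domination by a chain of length $\mu^+$ to \cite{Sh09}. For good frames, analogs of Lemma \ref{indep} are proved in \cite{JS,BV}.

Our second result concerns the converse. Uniqueness of limit models in $\mu$ has been conjectured to be equivalent to $\mu$-superstability; see \cite{Va16}. The equivalence holds in tame classes for large $\mu$ \cite{GV}. Beard and Mazari-Armida \cite{BM} obtain local character from uniqueness in $\aleph_0$-tame classes with a suitable independence relation. We show that the conjecture is false:

\begin{theorem}\label{counter}
Let $\mu=\mu^{\aleph_0}$. There is an AEC $\K$ with $\LS(\K)=\mu$, amalgamation, joint embedding and no maximal models, such that:
\begin{enumerate}
\item $\K$ is stable in $\mu$.
\item Any two limit models over the same $M\in\K_\mu$ are isomorphic over $M$.
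\item $\K$ is not $\mu$-superstable.
\end{enumerate}
\end{theorem}

The proof, in Section \ref{conv-sec}, is a direct construction independent of the other sections. It stores the forking of a type in sets of size exactly $\mu$, which is the behavior that tameness excludes in Theorem \ref{main}.

\section{Background}

We assume the basics of AECs \cite{Ba}. Until Section \ref{conv-sec}, models have size $\mu$ unless we say otherwise. A model $N\ge M$ is \emph{universal over $M$} if every extension of $M$ embeds into $N$ over $M$. It is \emph{$(\mu,\theta)$-limit over $M$} if it is the union of an increasing continuous chain $\langle M_i: i<\theta\rangle$ with $M_0=M$ and $M_{i+1}$ universal over $M_i$. Here $\theta<\mu^+$ is a limit ordinal. If $\mu=\aleph_0$, all these ordinals have the same cofinality and Theorem \ref{main} is immediate. So until Section \ref{conv-sec} we assume:

\begin{hypothesis}\label{hyp}
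$\mu\ge\LS(\K)$ is uncountable, and:
\begin{enumerate}
\item There is an EM blueprint for $\K$, in a vocabulary of size at most $\mu$, such that every model of size $\mu$ or $\mu^+$ embeds into $\EM(\gamma)$ for some ordinal $\gamma$.
\item Limit models exist, and each has a universal extension.
\end{enumerate}
\end{hypothesis}

We write $\EM(Z)$ for the reduct to the vocabulary of $\K$, and $\hat h$ for the embedding induced by an order-preserving map $h$.

\begin{fact}[{\cite[\S1]{SV}, \cite[Part I]{Va06}}]\label{sv-fact}
Assume GCH and $\Phi_{\mu^+}(S^{\mu^+}_{\cf\mu})$. Let $\K$ have no maximal models and be categorical in $\lambda>\mu\ge\LS(\K)$. Then every model in $\K_\mu$ extends to an amalgamation base, every amalgamation base has a universal extension, and limit models are amalgamation bases.
\end{fact}

Under these assumptions every model of size at most $\lambda$ embeds into $\EM(\lambda)$, so Hypothesis \ref{hyp} holds.

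Call $M$ a \emph{base} if it has a universal extension. A base is an amalgamation base. Hence if $M\le M'$ and $M$ is a base, a model that is universal or limit over $M'$ is so over $M$. By (1), $\K_\mu$ has joint embedding and no maximal models, so every model extends to a limit model. The usual back and forth gives:

\begin{fact}\label{samecf}
Two limit models whose lengths have the same cofinality are isomorphic, and isomorphic over $M$ if both are limit over $M$. The isomorphism can be chosen so that each member of either chain is contained in a member of the other.
\end{fact}

Fix $\C=\bigcup_{i<\mu^+}C_i$, where the chain is continuous, $C_0$ is a limit model and $C_{i+1}$ is limit over $C_i$. If $M\le\C$ is a base, every extension of $M$ embeds into $\C$ over $M$. By a back and forth through the $C_i$, every embedding of $M$ into $\C$ extends to an automorphism. We work inside $\C$. A set is \emph{small} if it has size at most $\mu$. The \emph{type} of $a$ over a small set $A$ is its orbit under $\Aut(\C/A)$, and we write $a\equiv_A b$ for equality of types.

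\begin{definition}\label{tame}
$\K$ is \emph{$(<\mu)$-tame over limit models} if whenever $M$ is a limit model and $a,b$ are finite tuples with $a\not\equiv_M b$, there is $A\subseteq M$ with $|A|<\mu$ and $a\not\equiv_A b$.
\end{definition}

A \emph{global type} $q$ is a coherent family of types $q|A$ of finite tuples, one for each small $A$. It is \emph{$M$-invariant} if it is fixed by $\Aut(\C/M)$, and \emph{invariant} if this holds for some base $M$. If $N$ is universal over $M$, every small set can be moved into $N$ over $M$. Therefore:
\begin{equation}\label{uq}
\text{$M$-invariant types that agree on such an $N$ are equal.}
\end{equation}
If $q,r$ are $M$-invariant, so is their product $q\otimes r$. Its restriction to $A\supseteq M$ is the type of $(a,b)$, where $b\models r|A$ and $a\models q|Ab$. This product is associative.

\begin{definition}
Let $M$ be a base and let $q_i$, $i<\beta<\mu^+$, be $M$-invariant. We call $\langle a_i:i<\beta\rangle$ a \emph{Morley sequence over $M$ of type $\langle q_i\rangle$} if there is an increasing continuous chain of bases $\langle P_i:i\le\beta\rangle$ such that $P_0=M$, $a_i\models q_i|P_i$, and $P_{i+1}$ is universal over a base containing $P_ia_i$.
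\end{definition}

\begin{lemma}\label{morley}
Two Morley sequences over $M$ of the same type are conjugate over $M$.
\end{lemma}
\begin{proof}
Build increasing embeddings $f_i:P_i\to P_i'$ over $M$ with $f_{i+1}(a_i)=a_i'$. Given $f_i$, extend it to an automorphism $g$. Both $g(a_i)$ and $a_i'$ realize $q_i|f_i[P_i]$, so we may assume that $g(a_i)=a_i'$. Now move $g[P_{i+1}]$ into $P'_{i+1}$ over the base containing $P_i'a_i'$. Take unions at limits. Finally, $f_\beta$ extends to an automorphism.
\end{proof}

\section{Generic types from no order property}

We may assume that $\C\le\EM(X)$, where $X$ is a set of $\mu^+$ ordinals. Write each element of $\C$ as a term applied to a finite subset of $X$, its \emph{support}. Let $\supp(A)$ be the union of the supports of the elements of $A$.

\begin{lemma}\label{skel}
Let $N\le\C$ be a base, $e:N\to\EM(Z)$ an embedding, and $h$ an order-preserving map between subsets of $Z$. If $\bar a,\bar b$ are sequences in $N$ with $\hat h(e(\bar a))=e(\bar b)$, then an automorphism of $\C$ sends $\bar a$ to $\bar b$.
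\end{lemma}
\begin{proof}
We may assume that $|Z|\le\mu$. Amalgamating linear orders, find $u,v:Z\to Z'$ with $|Z'|=\mu$ and $u=v\circ h$ on the domain of $h$. Choose $k:\EM(Z')\to\C$ such that $k\hat ve$ is the identity on $N$. Then $k\hat ue$ sends $\bar a$ to $\bar b$, and it extends to an automorphism.
\end{proof}

There are at most $\mu$ order types of finite tuples over a small set of ordinals. So there are at most $\mu$ types of finite tuples over a small subset of $\C$.

Fix a continuous filtration $\langle X_\gamma:\gamma<\mu^+\rangle$ of $X$ by sets of size $\mu$, with $\supp(C_\gamma)\subseteq X_\gamma$. For $x\in X$, let $x^\gamma$ be the least point of $X_\gamma$ that is at least $x$, or $\infty$ if there is none. Let $a=t(x_1,\dots,x_n)$ be a finite tuple, where $x_1<\dots<x_n$ is its support. Call $x_l$ \emph{new} if $x_l\notin X_\gamma$. The \emph{$\gamma$-shape} of $a$ consists of $t$, the indices of the new points, and the \emph{parameters} $x_1^\gamma,\dots,x_n^\gamma$. A \emph{block} of $a$ is the convex hull in $X$ of the new points that have a given parameter. Blocks do not meet $X_\gamma$.

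A shape $s$ is \emph{unbounded} if it is a $\gamma$-shape for unboundedly many $\gamma$. It is then a $\gamma$-shape whenever its parameters lie in $X_\gamma\cup\{\infty\}$. For such an $s$, let $q_s|A$ be the type over $A$ of any tuple of $\gamma$-shape $s$, where $\supp(A)\subseteq X_\gamma$. By Lemma \ref{skel}, this defines a global type.

Such a tuple comes after $A$ in the filtration. The key lemma says that the order does not matter.

\begin{lemma}\label{key}
Let $s$ be unbounded and let $b$ have $\gamma$-shape $s$. If $A$ is small and $\supp(A)$ meets no block of $b$, then $b\models q_s|A$.
\end{lemma}
\begin{proof}
Choose $\gamma'>\gamma$ with $\supp(Ab)\subseteq X_{\gamma'}$, and $b'$ of $\gamma'$-shape $s$. We show that $b\equiv_A b'$.

For each parameter $w$ of a new point, let $u_w$ and $u_w'$ be the new points of $b$ and $b'$ with parameter $w$. Let $Y_w$ be the set of points of $\supp(A)$ between them. Then $u_w+Y_w+u'_w$ is convex in $Y=\supp(Abb')$, and these convex sets are disjoint for different $w$.

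Fix a linear order $J$ and $J_0\subseteq J$ such that $|J_0|\le\mu$, $|J\setminus J_0|=\mu^+$, and $J_0$ separates any two points of $J\setminus J_0$. Form $Z$ from $Y$ by replacing each $u_w+Y_w+u_w'$ with a sum indexed by $J$. Its $j$-th summand is a copy of $Y_w$ if $j\in J_0$, and a copy of $u_w$ otherwise.

Let $j<k<j'$, with $k\in J_0$ and $j,j'\notin J_0$. There is an embedding $h_{jkj'}:Y\to Z$ sending $u_w,Y_w,u_w'$ to the summands $j,k,j'$. It sends $(b,A,b')$ to a triple $(b^j,A^k,b^{j'})$, in which each entry depends only on its index. So if $b\not\equiv_A b'$, we have an order property indexed by $J$.

Let $N$ be a base containing $Abb'$. Extend $Z$ to an order $Z^*$ of size $\mu^+$ such that every $h_{jkj'}$ extends to $\supp(N)$. By Hypothesis \ref{hyp}, there is an embedding $F:\EM(Z^*)\to\EM(\alpha)$ for some ordinal $\alpha$. The union of the sets $F[A^k]$ has small support. Hence for some $j<j'$, the tuples $F(b^j)$ and $F(b^{j'})$ have the same term and the same order type over that support. Choose $k\in J_0$ between $j$ and $j'$, and apply Lemma \ref{skel} to $e=F\hat h_{jkj'}$. We get $b\equiv_A b'$.
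\end{proof}

A \emph{canonical $s$-sequence} is a sequence $\langle b_\xi:\xi<\mu\rangle$ such that, for some increasing continuous $\langle\gamma_\xi\rangle$, the tuple $b_\xi$ has $\gamma_\xi$-shape $s$ and lies in $C_\gamma$ for some $\gamma<\gamma_{\xi+1}$. Blocks of different members are disjoint. So Lemma \ref{key} gives:
\begin{equation}\label{conv}
\text{If $|A|<\mu$, all but fewer than $\mu$ of the $b_\xi$ realize $q_s|A$.}
\end{equation}
Let $E$ be a club of limit ordinals $\delta<\mu^+$ such that, for each shape $s$ with parameters in $X_\delta\cup\{\infty\}$:
\begin{itemize}
\item if $s$ is a $\delta$-shape, then it is unbounded;
\item if $s$ is unbounded, then $C_\delta$ contains a canonical $s$-sequence.
\end{itemize}

From here through the proof of Theorem \ref{tame-thm} we assume:

\begin{hypothesis}\label{tame-hyp}
$\K$ is $(<\mu)$-tame over limit models.
\end{hypothesis}

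\begin{lemma}\label{basic}\
\begin{enumerate}
\item Let $M=\bigcup_{i<\theta}M_i$ be a limit model, with its witnessing chain, and let $a$ be finite. There is a unique global type $q_{a/M}$ that is invariant over some $M_i$ and extends the type of $a$ over $M$.
\item Every invariant type is of the form $q_s$.
\item Invariant types commute.
\item If a sequence of length $\mu$ is a Morley sequence of constant type $q$, and also one of constant type $r$, possibly over another base, then $q=r$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\delta\in E$ and let $s$ be unbounded with parameters in $X_\delta\cup\{\infty\}$. An automorphism $g$ over $C_\delta$ fixes a canonical $s$-sequence. By (\ref{conv}), $g(q_s)$ and $q_s$ agree on sets of size less than $\mu$. By tameness they are equal. So $q_s$ is $C_\delta$-invariant.

(1) By Fact \ref{samecf}, we may assume that $M=C_\delta$ for a limit point $\delta$ of $E$, and that each $C_{\delta'}$, $\delta'<\delta$, is contained in some $M_i$. The $\delta$-shape $s$ of $a$ is unbounded, and its parameters lie in $X_{\delta'}\cup\{\infty\}$ for some $\delta'\in E\cap\delta$. So $q_s$ works. Uniqueness is by (\ref{uq}).

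(2) Apply the proof of (1) to a realization of the type over $C_\delta$, for a large limit point $\delta$ of $E$.

(3) Fix $q_s$, $q_{s'}$ and a small $A$. For $\gamma$ large, let $a$ have $\gamma$-shape $s$. Let $b$ have $\gamma'$-shape $s'$, where $\gamma'>\gamma$ and $\supp(a)\subseteq X_{\gamma'}$. Then $b\models q_{s'}|Aa$. If a new point $y$ of $b$ lay in a block of $a$, so would $y^{\gamma'}$. This is impossible, since $y^{\gamma'}\in X_\gamma\cup\{\infty\}$. The rest of $\supp(Ab)$ lies in $X_\gamma$. So $a\models q_s|Ab$ by Lemma \ref{key}.

(4) Write $q=q_s$. A canonical $s$-sequence that starts above the base is a Morley sequence of type $q$. By Lemma \ref{morley}, our sequence satisfies (\ref{conv}) for $q$, and likewise for $r$. So $q$ and $r$ agree on sets of size less than $\mu$. Apply tameness.
\end{proof}

\begin{definition}
For a limit model $M$, a finite tuple $a$ and a small set $B$, write $a\nf_M B$ if $a\models q_{a/M}|MB$.
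\end{definition}

For now, each limit model is taken with a witnessing chain; Lemma \ref{witness} will show that the choice is irrelevant. If $M$ is contained in a member of the chain of $N$ and $a\nf_M N$, then $q_{a/N}=q_{a/M}$.

For finite $a$ and $b$, we have $a\nf_M b$ if and only if $q_{ab/M}=q_{a/M}\otimes q_{b/M}$. By Lemma \ref{basic}(3), we obtain \emph{symmetry}: $a\nf_M b$ if and only if $b\nf_M a$.

\begin{lemma}\label{ext}
Let $M$ be a limit model and let $A,B$ be small. There is $g\in\Aut(\C/M)$ such that $g(c)\nf_M B$ for every finite tuple $c$ from $A$.
\end{lemma}
\begin{proof}
As above, assume that $M=C_\delta$. Choose $\gamma>\delta$ with $AB\subseteq C_\gamma$. Extend $X_\gamma$ to an order $Z$ by adding an order-isomorphic copy $\sigma[X_\gamma\setminus X_\delta]$. Place $\sigma(x)$ below $x^\delta$ and above all the points of $X_\gamma$ that are below $x^\delta$. Let $\sigma$ be the identity on $X_\delta$.

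For a finite tuple $c$ from $C_\gamma$, of $\delta$-shape $s$, choose $c^*$ of $\gamma$-shape $s$ and a base $N_c$ containing $C_\gamma c^*$. The tuples $c^*$ and $\hat\sigma(c)$ have the same term and the same order type over $X_\gamma$. So $Z$ extends to an order $Z^*$ of size $\mu$ with embeddings $h_c:X_\gamma\cup\supp(N_c)\to Z^*$ over $X_\gamma$, such that $\hat h_c(c^*)=\hat\sigma(c)$.

Let $k:\EM(Z^*)\to\C$ be an embedding over $C_\gamma$. Let $g$ be an automorphism that agrees with $k\hat\sigma$ on $C_\gamma$. Then $k\hat h_c$ witnesses that $g(c)\equiv_{C_\gamma}c^*$, so $g(c)\models q_s|C_\gamma$.
\end{proof}

\section{Independent sets}

\begin{lemma}\label{dom}
Let $M$ be a limit model and let $a$ be finite. There are $M^*\le P^*$, both limit over $M$, such that $a\in P^*$, $a\nf_M M^*$, and for every finite $c$, if $c\nf_{M^*}a$ then $c\nf_{M^*}P^*$.
\end{lemma}
\begin{proof}
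Suppose not. We build increasing continuous chains $M_i\le P_i$, $i<\mu^+$, of limit models over $M$, and finite tuples $c_i\in M_{i+1}$, such that:
\begin{itemize}
\item $M_{i+1}$ is limit over $M_i$, and $P_{i+1}$ is limit over $P_i$;
\item $a\in P_0$ and $a\nf_M M_i$;
\item $c_i\nf_{M_i}a$, but $c_i\nf_{M_i}P_i$ fails.
\end{itemize}
The tuple $c_i$ exists by assumption. By symmetry, $a\nf_{M_i}c_i$. Take any limit model over $M_i$ containing $c_i$, and a realization of $q_{a/M}$ over it. Conjugating this realization to $a$ over $M_ic_i$ gives $M_{i+1}$. At limits, $a\nf_M M_i$ by Lemma \ref{basic}(1) and (\ref{uq}).

For limit $i$, the type $q_{c_i/M_i}$ is invariant over some $M_j$ with $j<i$, and is determined by its restriction to $M_{j+1}$. The same holds with $P_i$ in place of $M_i$. By Fodor's lemma, there are $q,r$ such that $q_{c_i/M_i}=q$ and $q_{c_i/P_i}=r$ for stationarily many $i$. By the choice of $c_i$, we have $q\ne r$. But the first $\mu$ of these $c_i$ form a Morley sequence of type $q$, as witnessed by the $M_i$, and one of type $r$, as witnessed by the $P_i$. This contradicts Lemma \ref{basic}(4).
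\end{proof}

\begin{lemma}\label{step}
Let $M$ be a limit model, $A$ a small set, and $a$ a finite tuple from $A$. There is $P$, limit over a base containing $Ma$, such that for every finite $c$ from $A$, if $c\nf_M a$ then $c\nf_M P$.
\end{lemma}
\begin{proof}
Take $M^*,P^*$ from Lemma \ref{dom}, and $g$ from Lemma \ref{ext} with $B=M^*$. Since $g(a)\equiv_{M^*}a$, we may assume that $g(a)=a$. After applying $g^{-1}$ to $M^*$ and $P^*$, all finite tuples $d$ from $A$ satisfy $d\nf_M M^*$.

If $c\nf_M a$, then $ca$ realizes $q_{c/M}\otimes q_{a/M}$ over $M^*$. So $c\nf_{M^*}a$, and hence $c\nf_M P^*$. Finally, use Lemma \ref{ext} to choose $P$ limit over $P^*$ such that $d\nf_{P^*}P$ for all finite $d$ from $A$.
\end{proof}

A family $\langle a_i\rangle$ of finite tuples is \emph{independent over $M$} if every finite subfamily realizes the product of its types $q_{a_i/M}$ over $M$. By commutativity, the order of the factors is irrelevant.

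\begin{lemma}\label{indep}
If $\langle a_i:i<\beta<\mu^+\rangle$ is independent over the limit model $M$, it is a Morley sequence over $M$ of type $\langle q_{a_i/M}\rangle$.
\end{lemma}
\begin{proof}
We build the chain $\langle P_i\rangle$ so that $c\nf_M P_i$ whenever $c$ is a finite subfamily with indices at least $i$. Suppose $P_i$ is given. If the indices in $c$ exceed $i$, then $ca_i$ realizes $q_{c/M}\otimes q_{a_i/M}$ over $P_i$, so $c\nf_{P_i}a_i$. Thus Lemma \ref{step} gives $P_{i+1}$. At limits, use Lemma \ref{basic}(1) and (\ref{uq}).
\end{proof}

\begin{lemma}\label{witness}
Let $M$ be a limit model and let $a$ be finite.
\begin{enumerate}
\item $q_{a/M}$ is the only $M$-invariant global extension of the type of $a$ over $M$.
\item If $N$ is limit over $M$ and $a\nf_M d$ for all finite $d$ from $N$, then $a\nf_M N$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $q=q_{a/M}$. Suppose that $r$ is invariant and $r|Md=q|Md$ for all finite $d$. A Morley sequence of type $r$ and length $\mu$, over a base containing $M$, is then independent over $M$. By Lemmas \ref{indep} and \ref{basic}(4), $r=q$. We apply this twice.

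(1) Let $r$ be an $M$-invariant extension, and let $d$ be finite. Let $(a',d')$ realize $r\otimes q_{d/M}$ over $M$. By commutativity $d'\nf_M a'$, so $a'\nf_M d'$. Hence $r|Md'=q|Md'$. As $d\equiv_M d'$, invariance gives $r|Md=q|Md$.

(2) Let $r=q_{a/N}$. It is invariant over a member $N_i\ge M$ of the chain of $N$. Every finite $d$ can be moved into $N$ over $N_i$, so $r|Md=q|Md$.
\end{proof}

Say that $N$ is \emph{full} over the limit model $M$ if $N$ contains an independent family over $M$ with $\mu$ realizations of each $1$-type over $M$.

\begin{lemma}\label{absorb}
Let $\langle D_k:k<\omega\rangle$ be an increasing chain of limit models with union $D$. Assume that:
\begin{enumerate}
\item each $D_{k+1}$ is full over $D_k$;
\item $D$ is a limit model, and each $q_{c/D}$ is invariant over some $D_k$.
\end{enumerate}
Then $D$ is $(\mu,\omega)$-limit over $D_0$.
\end{lemma}
\begin{proof}
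We build increasing embeddings $f_k:D_k\to\C$ and bases $N_k\ge f_k[D_k]$. Start with the identity and $N_0=D_0$. Given $f_k$ and $N_k$, let $I_k\subseteq N_k$ be a maximal independent set over $f_k[D_k]$. By fullness and Lemmas \ref{indep} and \ref{morley}, $f_k$ extends to some $f_{k+1}$ whose range contains $I_k$. Let $N_{k+1}$ be a base that contains this range and is universal over $N_k$.

The embedding $f=\bigcup_k f_k$ extends to an automorphism, so (2) holds for $f[D]$. Let $c\in N_k$. For some $l\ge k$, the type $q_{c/f[D]}$ is invariant over $f[D_l]$. By Lemma \ref{witness}(1), $c\nf_{f[D_l]}f[D]$. Since $I_l\subseteq f[D]$ is maximal, $c\in I_l$. Therefore $f[D]=\bigcup_k N_k$.
\end{proof}

\section{Uniqueness of limit models}\label{uq-sec}

\begin{theorem}\label{tame-thm}
Under Hypotheses \ref{hyp} and \ref{tame-hyp}, any two limit models over the same $M$ are isomorphic over $M$.
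\end{theorem}
\begin{proof}
Let $\theta\le\mu$ be regular and uncountable. By Fact \ref{samecf}, it suffices to find a model that is both $(\mu,\theta)$-limit and $(\mu,\omega)$-limit over $M$.

We build limit models $M^\alpha_n\ge M$, for $\alpha<\theta$ and $n<\omega$, increasing in both indices and continuous in $\alpha$, such that:
\begin{enumerate}
\item[(a)] $M^{\alpha+1}_n$ is limit over a base $B^\alpha_n$ that contains $M^\alpha_n$ and, if $n>0$, also $M^{\alpha+1}_{n-1}$.
\item[(b)] $c\nf_{M^\alpha_n}M^\alpha_{n+1}$ for every finite $c$ from $M^{\alpha+1}_n$.
\end{enumerate}

\medskip\noindent\emph{The construction.} We build an abstract directed system, one row at a time, and embed its union into $\C$ only at the end. Conditions (a) and (b) do not depend on the embedding, since each instance takes place inside one base. Row $0$ is arbitrary, and at limits we take unions. Given $M^{\alpha+1}_n$, use Lemma \ref{ext} to amalgamate it with $M^\alpha_{n+1}$ over $M^\alpha_n$ as in (b). Then choose $B^\alpha_{n+1}$ and $M^{\alpha+1}_{n+1}$. We never amalgamate over the union of a row.

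Let $R^\alpha=\bigcup_n M^\alpha_n$, $D_n=\bigcup_\alpha M^\alpha_n$ and $D=\bigcup_n D_n$. Each $D_n$ is a limit model, and so is $R^\alpha$ when $\alpha$ is a successor. We claim that for finite tuples:
\begin{enumerate}
\item[(c)] If $\alpha$ is a successor and $c\in M^{\alpha+1}_n$, then $c\nf_{M^\alpha_n}R^\alpha$.
\item[(d)] If $d\in M^\alpha_{n+1}$, then $d\nf_{M^\alpha_n}D_n$.
\end{enumerate}
For (c), iterate (b) along the row and apply Lemma \ref{basic}(1) to $R^\alpha$. For (d), note that (b), symmetry and Lemma \ref{witness}(2) give $d\nf_{M^\beta_n}M^{\beta+1}_n$ for all $\beta\ge\alpha$. Iterate along the column, using Lemma \ref{basic}(1) at limits.

\medskip\noindent\emph{$D$ is $(\mu,\theta)$-limit over $M$.} Let $\alpha$ be a successor. We show that $R^{\alpha+1}$ is full over $R^\alpha$. By (a), $M^{\alpha+1}_n$ contains a Morley sequence $J_n$ over $B^\alpha_n$ in which each $M^\alpha_n$-invariant $1$-type occurs $\mu$ times.

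We check by induction on $n$ that each finite tuple $c$ from $J_0\cup\dots\cup J_n$ realizes the product of its assigned types over $R^\alpha$. The part of $c$ outside $J_n$ lies in $B^\alpha_n$, and realizes its product over $M^\alpha_n$ by induction. The part in $J_n$ realizes its product over $B^\alpha_n$. So $c$ realizes the whole product over $M^\alpha_n$. This product is $M^\alpha_n$-invariant, so Lemma \ref{witness}(1) and (c) apply.

Thus $\bigcup_n J_n$ is independent over $R^\alpha$. By Lemma \ref{basic}(1), it contains $\mu$ realizations of every $1$-type over $R^\alpha$.

The diagonal $\langle M^{\alpha+k}_k:k<\omega\rangle$ witnesses that $R^{\alpha+\omega}$ is a limit model. It also gives condition (2) of Lemma \ref{absorb} for $\langle R^{\alpha+k}:k<\omega\rangle$. So $R^{\alpha+\omega}$ is limit over $R^\alpha$. By induction, the models $R^{\omega\cdot\xi}$, $0<\xi<\theta$, are bases, and they witness that $D$ is $(\mu,\theta)$-limit over $M$.

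\medskip\noindent\emph{$D$ is $(\mu,\omega)$-limit over $M$.} We show in the same way that $D_{n+1}$ is full over $D_n$. Choose in $M^{\alpha+1}_{n+1}$ a Morley sequence $J^\alpha$ over $B^\alpha_{n+1}$ in which each $M^\alpha_n$-invariant $1$-type occurs $\mu$ times.

The base $B^\alpha_{n+1}$ contains $M^{\alpha+1}_n$ and all the earlier $J^\beta$. So by induction on $\alpha$, a finite tuple from $\bigcup_{\beta\le\alpha}J^\beta$ realizes the product of its assigned types over $M^{\alpha+1}_n$, and hence over $D_n$ by (d). Thus $\bigcup_\alpha J^\alpha$ witnesses fullness.

We already know that $D$ is a limit model. Each $q_{c/D}$ is invariant over some $R^\alpha$ with $\alpha$ a successor. By Lemma \ref{witness}(1) it equals $q_{c/R^\alpha}$, so it is invariant over some $M^\alpha_n\le D_n$. Now Lemma \ref{absorb} applies to $\langle D_n:n<\omega\rangle$.
\end{proof}

The remaining case of Theorem \ref{main} needs no tameness.

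\begin{proposition}\label{succ}
Assume Hypothesis \ref{hyp}. If $\K$ is categorical in $\mu^+$, then any two limit models over the same $M$ are isomorphic over $M$.
\end{proposition}
\begin{proof}
There is a linear order $I$ of size $\mu$ with $I\times(\alpha+1)\cong I$ for all $\alpha<\mu^+$, where $I\times\beta$ is the sum of $\beta$ copies of $I$ \cite[Chapter 10]{Ba}. By categoricity, we may assume that $M\le\EM(I\times\alpha)$ for some $\alpha<\mu^+$, and that $\C=\EM(I\times\mu^++I)$. Then $C_\delta=\EM(I\times\delta+I)$ for a club of $\delta>\alpha$. The orders $I\times\delta+I$ are all isomorphic to $I\times\alpha+I$ over $I\times\alpha$. So these $C_\delta$ are isomorphic over $M$, and they include limit models over $M$ of every cofinality.
\end{proof}

Theorem \ref{main} follows from Fact \ref{sv-fact}, Theorem \ref{tame-thm} and Proposition \ref{succ}.

\section{Uniqueness without superstability}\label{conv-sec}

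We prove Theorem \ref{counter}. Fix $\mu=\mu^{\aleph_0}$, and drop the earlier hypotheses and conventions. Recall that $p$ \emph{splits} over $M$ if $f(p\restriction N_1)\ne p\restriction N_2$ for some isomorphism $f:N_1\cong_M N_2$ between submodels of its domain. Superstability in $\mu$ requires that every type over a limit model $\bigcup_i M_i\in\K_\mu$ does not split over some $M_i$.

Our models consist of a tree and a set of points, each following a path through the tree. The step that a point takes at a node can be read off only after a choice of $\mu$ auxiliary elements. The use of torsors for such coding goes back to Hart and Shelah \cite{HS}.

A \emph{scheme} is a triple $(T,P,\pi)$. Here $T$ is a rooted tree of height at most $\omega$, $P$ is a set of \emph{points}, and $\pi(c)$ is a \emph{path}, that is, a nonempty downward closed chain in $T$, for each $c\in P$. We use the following notation.
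\begin{itemize}
\item $G$ is the $\mathbb F_2$-vector space with basis $T$. For a path $\sigma$, $\sigma[a]\in G$ is the successor of $a$ on $\sigma$, or $0$ if there is none.
\item $H$ is the group of finitely supported functions $P\to G$. It is generated by the functions $g\delta_c$ that take the value $g$ at $c$ and $0$ elsewhere.
\item $\Xi$ is the set of finite subsets of $\mu$. For $\beta<\mu$ and $g\in G$, the function $w_{\beta,g}:\Xi\to G$ is $g$ at $s$ if $\beta\notin s$, and $0$ otherwise. $W$ is the group generated by these functions.
\end{itemize}
Each $w\in W$ vanishes on all sufficiently large $s$.

The structure $M(T,P,\pi)$ has sorts $T$, $P$, $G$, $H$, $W$, together with $Z=T\times\Xi\times H$ and $Y=T\times P\times W$. Its vocabulary, of size $\mu$, names:
\begin{itemize}
\item the tree, the inclusion $T\to G$, and the group operations;
\item the maps $(g,c)\mapsto g\delta_c$ and $(v,c)\mapsto v(c)$, and for each $\beta$ and $s$ the maps $g\mapsto w_{\beta,g}$ and $w\mapsto w(s)$;
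\item the partitions of $Z$ and $Y$ into the fibers $Z_{a,s}$ and $Y_{a,c}$, and the translation actions of $H$ and $W$ on these fibers;
\item the graph of the pairing
\[\ev\big((a,s,v),(a,c,w)\big)=\pi(c)[a]+v(c)+w(s).\]
\end{itemize}
Neither $\pi$ nor the zeros of the fibers are named. Let $\K$ consist of the structures isomorphic to one of these.

A \emph{section} at a node $a$ is a choice of $z_s\in Z_{a,s}$ for each $s\in\Xi$. A point $c$ has \emph{value} $g$ for this section if some $y\in Y_{a,c}$ satisfies $\ev(z_s,y)=g$ for all $s$.

\begin{lemma}\label{sections}
Let $N\in\K$ and let $a$ be a node.
\begin{enumerate}
\item For a given section and point, $g$ and $y$ are unique if they exist.
\item Two sections at $a$ give the same values at all but at most $\mu$ points. If both lie in a substructure $M\in\K$, they give the same values at all points outside $M$.
\item The values of a section can be changed arbitrarily on any set of at most $\mu$ points, leaving the other values unchanged.
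\end{enumerate}
\end{lemma}
\begin{proof}
(1) The only constant function in $W$ is $0$.

(2) The sections differ by $\mu$ finitely supported functions. In the second case these are supported in $M$.

(3) To add $g_\beta$ to the value of $c_\beta$ for each $\beta$, replace $z_s$ by $z_s+\sum_{\beta\in s}g_\beta\delta_{c_\beta}$. Replace the witness $y$ for $c_\beta$ by $y+w_{\beta,g_\beta}$.
\end{proof}

A \emph{marking} of $N$ consists of a section at each node and a path $\pi(c)$ for each point, such that $c$ has value $\pi(c)[a]$ at every $a$. A marking identifies $N$ with $M(T,P,\pi)$.

For $M\subseteq N$ in $\K$, write $M\le N$ if for each point $c\in N\setminus M$ there is a path $\sigma$ in $N$ such that $c$ has value $\sigma[a]$ at each node $a\in M$, for the sections lying in $M$. We may cut $\sigma$ off after its first node outside $M$, and we always do so.

\begin{lemma}\label{marking}
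If some marking of $M$ extends to $N$, then $M\le N$. If $M\le N$, then every marking of $M$ extends to $N$.
\end{lemma}
\begin{proof}
The first statement is clear. For the second, take markings of $M$ and $N$, with paths $\pi$ and $\pi_1$. For $c\in M$, let $\pi'(c)=\pi(c)$. For $c\notin M$, take $\sigma$ as above. Let $\pi'(c)=\pi_1(c)$ if $\sigma$ ends in a node outside $M$ that lies on $\pi_1(c)$, and $\pi'(c)=\sigma$ otherwise. At the nodes of $M$, the sections of $M$ give the values prescribed by $\pi'$.

Let $a\notin M$ be a node. If $\pi'(c)[a]\ne\pi_1(c)[a]$, then $a\in\pi_1(c)\setminus\pi'(c)$, and the two paths part at a predecessor of $a$ that lies in $M$. By Lemma \ref{sections}(2), this happens for at most $\mu$ points. By Lemma \ref{sections}(3), we can correct the section at $a$.
\end{proof}

\begin{lemma}
$(\K,\le)$ is an AEC with $\LS(\K)=\mu$. It has amalgamation, joint embedding and no maximal models, and it is stable in $\mu$.
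\end{lemma}
\begin{proof}
Transitivity and closure under unions of chains follow by extending markings successively. For smoothness, let $M_i\le N$ be increasing and let $c$ lie outside the union. Start at the root and follow the values of $c$ for as long as they lead to nodes of the union. This gives the required path.

For coherence, let $M_0\subseteq M_1$, with both $\le N$. Let $c\in M_1\setminus M_0$ have value $g$ in $N$ for a section $\langle z_s\rangle$ in $M_0$, with witness $y$. Write $y=y_1+w$ with $y_1\in M_1$. Then $g+w(s)=\ev(z_s,y_1)\in M_1$ for all $s$. Taking $s$ large gives $g\in M_1$. So $w$ takes its values in $M_1$, and applying the linear projection of $G^N$ onto $G^{M_1}$ shows that $w\in M_1$. Thus $c$ has the same values in $M_1$ as in $N$, and $M_0\le M_1$.

Every model has size at least $\mu$, and paths are countable. So subschemes witness that $\LS(\K)=\mu$. To amalgamate over $M$, extend one marking of $M$ to both models and take the disjoint union of the schemes over that of $M$. Joint embedding and no maximal models are similar.

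Finally, fix a marking of $M\in\K_\mu$. Each element of an extension lies in the model given by a countable extension of the scheme of $M$. Up to isomorphism over $M$ there are at most $\mu^{\aleph_0}=\mu$ of these.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
It remains to prove (2) and (3).

(2) Fix a marking of $M$. Let $N$ be limit over $M$, and extend the marking along a witnessing chain. As $N$ has only $\mu$ points, Lemma \ref{sections}(3) lets us change the section at each node outside $M$ so that all its values are $0$. The result is a marking of $N$ that extends that of $M$, and in which every path stops at its first node outside $M$.

Call a path \emph{short} if it has at most one node outside $M$. Each node and each short path is contained in a member of the chain, and embeddings over that member preserve the values of outside points at its nodes. So by universality, every node of $N$ has $\mu$ immediate successors outside $M$, and every short path is the path of $\mu$ points outside $M$. These properties determine the scheme of $N$ up to isomorphism over the scheme of $M$.

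(3) Take a chain $\langle M_n:n<\omega\rangle$ in $\K_\mu$ with $M_{n+1}$ universal over $M_n$, and mark it coherently. Let $a_0$ be the root. Choose distinct immediate successors $a_{n+1},a_{n+1}'$ of $a_n$ in $M_{n+1}\setminus M_n$. Add a point $c$ with path $\{a_n:n<\omega\}$, and let $p$ be its type over $\bigcup_n M_n$.

Let $N_1$ and $N_2$ be obtained by adding the nodes $a_{n+1}$ and $a'_{n+1}$, respectively, to the scheme of $M_n$. They are isomorphic over $M_n$, say by $f$. A realization of $f(p\restriction N_1)$ has value $a'_{n+1}\in N_2$ at $a_n$. The value of $c$ at $a_n$ is $a_{n+1}\notin N_2$. So $p$ splits over every $M_n$.
\end{proof}

\end{document}
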